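\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\MG}{\mathcal M_G}
\newcommand{\CT}{\mathcal T}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CB}{\mathcal B}
\newcommand{\CU}{\mathcal U}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\av}{\mathsf A}
\newcommand{\emp}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Symbolic extensions with prescribed measures and entropies]{Symbolic extensions of amenable group actions with prescribed measures and entropies}
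\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Symbolic Extension Entropy Theorem describes the largest entropy found above each invariant measure in a symbolic extension. By the work of Downarowicz--Zhang and Glasner--Liu, it holds for all countable amenable groups. We describe all the measures of the extension, together with all their entropies:

\smallskip
\emph{Let a countably infinite amenable group $G$ act on a compact metric space $X$. A metrizable Choquet simplex $K$, a map $p:K\to\MG(X)$ and a function $f$ on $K$ are the simplex of invariant measures, the induced map and the entropy function of a symbolic extension of $X$ if and only if $p$ is a continuous affine surjection preserving extreme points and $f$ is a finite affine superenvelope of the entropy structure of $X$ lifted by $p$.}

\smallskip
The extension can be chosen free, on the optimal number of symbols, and minimal when $X$ is minimal. In particular, every finite affine superenvelope is realized by a faithful symbolic extension.
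\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
In this paper $G$ is a countably infinite amenable group, and a \emph{system} is an action of $G$ by homeomorphisms on a nonempty compact metric space. A \emph{symbolic extension} of a system $X$ is a factor map $\pi:Y\to X$, where $Y$ is a subshift over a finite alphabet. Passing to $Y$ has two costs: an invariant measure may gain entropy, and it may acquire many lifts.

The Symbolic Extension Entropy Theorem (SEET) accounts for the first cost. It says that the functions
\[
h^\pi(\mu)=\sup\{h(\nu):\nu\in\MG(Y),\ \pi\nu=\mu\}
\]
are exactly the finite affine superenvelopes of the entropy structure of $X$. Boyle and Downarowicz \cite{BD} proved this for $\mathbb Z$. Downarowicz and Zhang \cite{DZ} proved it for amenable groups which are residually finite or have the comparison property, and gave a ``quasi-symbolic'' version for the others. Glasner and Liu \cite{GL} have since shown that every countable amenable group has the comparison property. The SEET is therefore known for all $G$.

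The function $h^\pi$ only sees the top of each fiber. A full account of both costs is given by the simplex $\MG(Y)$, its map onto $\MG(X)$, and its entropy function. Which triples occur? For $\mathbb Z$, two opposite cases are known. Serafin \cite{Se} showed that the extension in the SEET can be \emph{faithful}, that is, injective on invariant measures. Downarowicz and Serafin \cite{DS} settled the case where $X$ is a point.

Other related results do not prescribe a gain of entropy. Sugisaki \cite{Su} built almost one-to-one extensions of Cantor minimal $\mathbb Z$-systems from embeddings of dimension groups. Cecchi and Cortez \cite{CC} realized all metrizable simplices by minimal subshifts of congruent monotileable groups. Faithful principal zero-dimensional extensions were constructed for $\mathbb Z$ in \cite{DH}, and for free actions of amenable groups in \cite{H}.

\subsection{Subject of the paper}
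We answer the question for every $G$ and $X$. Systems of infinite entropy have no symbolic extensions, so we leave them out. Logarithms are to base $2$.

\begin{theorem}\label{main}
Let $X$ be a system of finite topological entropy, and let $(h_k)_{k\ge0}$, with $h_0=0$, be an entropy structure of $X$ with upper semicontinuous differences. Let $K$ be a metrizable Choquet simplex, and let $p:K\to\MG(X)$ and $f:K\to[0,\infty)$ be maps. The following are equivalent.
\begin{enumerate}
\item There are a symbolic extension $\pi:Y\to X$ and an affine homeomorphism $\Phi:K\to\MG(Y)$ with $\pi\circ\Phi=p$ and $h\circ\Phi=f$.
\item The map $p$ is a continuous affine surjection which sends extreme points to ergodic measures, $f$ is affine, and $f-h_k\circ p$ is nonnegative and upper semicontinuous for every $k\ge0$.
\end{enumerate}
In this case, for any integer $\ell$ with $\log\ell>\max f$, one can take for $Y$ a free subshift on $\ell$ symbols. If $X$ is minimal, $Y$ can also be minimal. If $X$ is minimal and has a point with trivial stabilizer, $\pi$ can moreover be almost one-to-one.
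\end{theorem}

The hypotheses in the additional assertions are necessary. A free subshift on $\ell$ symbols is a proper subshift, so its entropy is less than $\log\ell$. Minimality passes to factors. A point with a single preimage in a free system has trivial stabilizer.

To our knowledge the equivalence is new even for $\mathbb Z$. We obtain it by prescribing first the simplex and then the entropy.

\begin{theorem}\label{simplex}
Let $X$ be any system, $K$ a metrizable Choquet simplex, and $p:K\to\MG(X)$ a continuous affine surjection preserving extreme points. There are a free zero-dimensional principal extension $\pi:Y\to X$ and an affine homeomorphism $\Phi:K\to\MG(Y)$ with $\pi\circ\Phi=p$. One can arrange in addition that $Y$ is minimal if $X$ is, and that a given point $x_0\in X$ with trivial stabilizer has a single preimage.
\end{theorem}

\begin{theorem}\label{faithful}
Let $X$ be free and zero-dimensional, and let $E$ be a finite affine superenvelope of its entropy structure. There is a faithful symbolic extension $\pi:Y\to X$ with $h(\nu)=E(\pi\nu)$ for all $\nu\in\MG(Y)$, such that $\mu$-almost every point has a single preimage whenever $E(\mu)=h(\mu)$. If $X$ is minimal, then $Y$ can be minimal and $\pi$ almost one-to-one.
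\end{theorem}

\begin{cor}\label{cors}
\begin{enumerate}
\item For any system, each finite affine superenvelope $E$ equals $h^\pi$ for a faithful free symbolic extension on $\lfloor2^{\max E}\rfloor+1$ symbols.
\item Each finite, nonnegative, affine, upper semicontinuous function on a metrizable Choquet simplex is, up to affine homeomorphism, the entropy function of a free minimal $G$-subshift.
\item A free zero-dimensional system has an isomorphic symbolic extension if and only if it is asymptotically $h$-expansive.
\end{enumerate}
\end{cor}

Here \emph{isomorphic} means faithful and a measure-theoretic isomorphism for each invariant measure. For free zero-dimensional systems, (3) gives the characterization of perfect encodability left open in \cite[Section 7.1]{DZ}; see \cite{BuD} for $\mathbb Z$.

The main obstacle to Theorem \ref{simplex} is that $X$ need not carry any tilings. Multiplying $X$ by a tiling system, as in \cite{DZ}, creates joinings which cannot always be removed by passing to a subsystem. For example, the orbit closure of $\dots0101\,1010\dots$ is uniquely ergodic, yet each of its topological joinings with the rotation on two points has two ergodic measures. We therefore never record a tiling in that construction. We work instead with subsets of $X\times\Lambda^G$, usually not closed, whose fibers are strongly irreducible and vary lower semicontinuously. Such sets can be shrunk around a prescribed simplex of measures without losing these properties.

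\subsection{Organization of the paper}
Section \ref{s2} fixes notation and states the results we quote. Section \ref{s3} contains the easy direction of Theorem \ref{main}. Section \ref{s4} develops the sets just described, and Section \ref{s5} uses them to prove Theorem \ref{simplex}. In Section \ref{s6} we prove Theorem \ref{faithful} and finish the main proof. Numbered references to \cite{DZ} follow its arXiv version.

\section{Preliminaries on actions, tilings and simplices}\label{s2}

\subsection{Systems and empirical measures}
Enumerate $G=\{g_0=e,g_1,\dots\}$ without repetitions. A finite set $F\subset G$ is \emph{$(L,\eps)$-invariant} if $|LF\triangle F|<\eps|F|$. A statement holds for \emph{sufficiently invariant} $F$ if, for some finite $L$ and $\eps>0$, it holds for all $(L,\eps)$-invariant $F$. The \emph{$D$-core} of $F$ is $F_D=\{g\in F:Dg\subset F\}$. For a finite symmetric set $D\ni e$, two sets $A,A'\subset G$ are \emph{$D$-apart} if $DA\cap A'=\emptyset$.

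We write $\M(Z)$ for the Borel probability measures on a system $Z$. For an invariant Borel set $W\subset Z$, we write $\MG(W)$ for the invariant ones concentrated on $W$. A system is \emph{free} if all stabilizers are trivial. An extension is \emph{principal} if all its invariant measures have conditional entropy zero over the factor. A factor map between minimal systems is \emph{almost one-to-one} if some fiber is a singleton. Equivalently, there are fibers of arbitrarily small diameter; equivalently, every nonempty open set contains a fiber. The last form shows that this property is preserved by composition.

For a finite alphabet $\Lambda$, the shift is $(gy)_h=y_{hg}$, and $[b]$ is the cylinder of a block $b\in\Lambda^F$. Put $\Omega=X\times\Lambda^G$ and let $\pi:\Omega\to X$ be the projection. We assume $\diam X\le1$. The distance between $(x,y)$ and $(x',y')$ is the maximum of the distance between $x$ and $x'$ and of the numbers $2^{-j}$ with $y_{g_j}\ne y'_{g_j}$. On measures we use the weak-star metric
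\[
d(\nu,\nu')=\max_{\varphi\in\CB}\Bigl(\int\varphi\,d\nu-\int\varphi\,d\nu'\Bigr),
\]
where $\CB$ is the compact convex set of $1$-Lipschitz functions with values in $[-\frac12,\frac12]$. It is jointly convex and bounded by $1$. For a function $\varphi$, a measure $m$ and a point $z$, let
\[
\av_F\varphi=\frac1{|F|}\sum_{g\in F}\varphi\circ g,\qquad
\av_Fm=\frac1{|F|}\sum_{g\in F}gm,\qquad
\emp_F(z)=\av_F\delta_z.
\]

Fix $\eps>0$, a system $Z$, a finite set $D$ and an integer $N$. The following hold for all sufficiently invariant $F$.
\begin{itemize}
\item[(A1)] $d(\emp_F(z),\MG(Z))<\eps$ for all $z\in Z$.
\item[(A2)] If $y,y'$ agree on $F_D$, then $d(\emp_F(x,y),\emp_F(x,y'))<\eps$ for all $x$.
\item[(A3)] Let $x\in X$, and let $y\in\Lambda^G$ be random, with independent restrictions to the cells of a partition of $F$ into sets of size at most $N$. Then $\emp_F(x,y)$ is within $\eps$ of its expectation with probability at least $\frac34$.
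\end{itemize}
The first two are standard. For (A3), approximate $\CB$ by finitely many functions $\varphi$ depending only on $x$ and $y|_B$, with $B$ finite. Each variable $\varphi(g(x,y))$, $g\in F_B$, is correlated with at most $N|B|^2$ of the others, so Chebyshev's inequality applies.

\subsection{Tilings}
A \emph{dynamical quasitiling} $\T$ is a subshift whose points $\CT$ encode families of pairwise disjoint \emph{tiles} $Sc$. Here $c\in G$ is the \emph{center}, and $S$ belongs to a finite collection of finite \emph{shapes}. One set may serve as several shapes, with different labels. We call $\T$ \emph{$(1-\eps)$-covering} if, for sufficiently invariant $F$ and all $\CT\in\T$, the tiles contained in $F$ cover at least $(1-\eps)|F|$ points.
\begin{itemize}
\item[(A4)] Let $\T$ be $(1-\eps)$-covering, $C\subset\M(\Omega)$ compact and convex, and $V\subset\Omega$ invariant. Suppose each $z\in V$ admits $\CT\in\T$ with $d(\emp_T(z),C)\le\eta$ for all $T\in\CT$. Then $d(\nu,C)\le\eta+\eps$ for all $\nu\in\MG(\overline V)$.
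\end{itemize}
Indeed, for a suitable $F$ we have $d(\emp_F(z),C)\le\eta+\eps$ on $V$, hence on $\overline V$, and $\nu=\int\emp_F(z)\,d\nu$.

A \emph{dynamical tiling} is one in which each $\CT$ partitions $G$ and each shape contains $e$. It is $(1-\eps)$-covering for every $\eps>0$. Let $[S]$ be the event that a tile of shape $S$ is centered at $e$. The sets $s[S]$, with $S$ a shape and $s\in S$, form a partition. So every invariant measure $\lambda$ on an extension of $\T$ satisfies
\begin{equation}\label{tower}
\lambda=\sum_S|S|\int_{[S]}\emp_S(z)\,d\lambda(z),\qquad\sum_S|S|\lambda([S])=1.
\end{equation}

\begin{theorem}\label{quoted}
\begin{enumerate}
\item There are dynamical tilings of topological entropy zero with arbitrarily invariant shapes.
\item Every free zero-dimensional system has factor maps $x\mapsto\CT_k(x)$, $k\ge1$, onto dynamical tilings whose shapes become arbitrarily invariant as $k\to\infty$, such that each tile of $\CT_{k+1}(x)$ is partitioned by tiles of $\CT_k(x)$ in a way determined by its shape.
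\item Every free subshift of entropy less than $\log\ell$ embeds in the full shift on $\ell$ symbols.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 5.2]{DHZ}. Part (2) is \cite[Corollary 7.6]{DZ}, and part (3) is the main theorem of \cite{Bl} with a full shift as the target. These last two results assume comparison, which always holds by \cite[Theorem A]{GL}.

\subsection{Lifts of measures and conditional entropy}

\begin{lemma}\label{lifts}
Let $Z,Z'$ be systems, and let $B\subset Z\times Z'$ be a Borel set with nonempty compact fibers $B_z$. There is a sequence of Borel sections of $B$ whose values are dense in each fiber. For $m\in\M(Z)$, the set $L_B(m)$ of lifts of $m$ concentrated on $B$ is nonempty, convex and compact. If $B$ and $m$ are invariant, $L_B(m)$ contains an invariant measure.
\end{lemma}

\begin{proof}
The map $z\mapsto B_z$ is Borel and has such selections \cite[28.8 and 12.13]{Ke}. By Lusin's theorem it is continuous on compact sets $Z_j$ with $m(Z_j)\to1$. The closed set $B\cap(Z_j\times Z')$ has mass $m(Z_j)$ for every member of $L_B(m)$, hence at least this mass for every limit of members. This gives compactness. The last assertion follows by averaging over a F\o lner sequence.
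\end{proof}

When we choose in each fiber a point satisfying an open condition, we take the first suitable section from this sequence. This makes our choices Borel.

For $\nu\in\MG(\Omega)$ and a F\o lner sequence $(F_n)$, put
\[
h(\nu|X)=\lim_n\frac{H_\nu(y|_{F_n}\mid x)}{|F_n|}=\inf_F\frac{H_\nu(y|_F\mid x)}{|F|}.
\]
This function is affine, and $h(\nu)=h(\pi\nu)+h(\nu|X)$; see \cite{WZ} and \cite[Section 2.5]{DZ}. It is also upper semicontinuous. Indeed, $H_\nu(y|_F\mid x)$ is the infimum of $-\int\log q(x,y|_F)\,d\nu$ over the positive continuous functions $q$ with $\sum_bq(x,b)=1$.

\subsection{Two facts about Choquet simplices}
Let $K$ be a metrizable Choquet simplex.

\emph{Edwards' theorem} \cite{Ed}. If $a<b$ are real functions on $K$, with $a$ convex and upper semicontinuous and $b$ concave and lower semicontinuous, then a continuous affine function lies strictly between them.

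\emph{Lazar's theorem} \cite[Theorem 3.1]{La}. Let $\Gamma$ assign to each point of $K$ a nonempty closed subset of a Fr\'echet space. Suppose $\Gamma$ has a convex graph and is \emph{lower semicontinuous}, meaning that $\{\kappa:\Gamma(\kappa)\cap O\ne\emptyset\}$ is open for each open $O$. Then $\Gamma$ has a continuous affine selection. This applies to subsets of $\M(\Omega)$, which embeds affinely in $\mathbb R^{\mathbb N}$.

\section{Superenvelopes and the easy direction of the main theorem}\label{s3}

A \emph{structure} on a compact metric space is a bounded nondecreasing sequence of functions $(h_k)_{k\ge0}$ with $h_0=0$. All our structures have upper semicontinuous differences $h_{k+1}-h_k$. For such a structure, a finite function $E$ is a \emph{superenvelope} if every $E-h_k$ is nonnegative and upper semicontinuous. Two structures are \emph{uniformly equivalent} if, for every $\eps>0$, each term of either one is dominated up to $\eps$ by a term of the other. We use three facts from \cite[Section 3]{DZ}.
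\begin{itemize}
\item[(E1)] If $X$ is zero-dimensional of finite entropy, and $(\CP_k)$ is a refining sequence of finite clopen partitions with $\CP_0=\{X\}$ and $\diam\CP_k\to0$, then $h_k(\mu)=h(\mu,\CP_k)$ is an entropy structure.
\item[(E2)] Every system of finite entropy has an entropy structure with upper semicontinuous differences. Its lift to any principal zero-dimensional extension is uniformly equivalent to the structure in (E1).
\item[(E3)] Uniformly equivalent structures have the same superenvelopes.
\end{itemize}

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem \ref{main}]
This is implicit in the proof of \cite[Theorem 3.12]{DZ}. The conditions on $p$ and the affinity of $f$ are standard. Let $X'$ be a principal zero-dimensional extension of $X$ \cite{H}, with partitions $\CP_k$ as in (E1). The fiber product $Y'$ of $Y$ and $X'$ over $X$ is a principal extension of $Y$ \cite[Lemma 3.13]{DZ}. If $\mathcal Q$ is the symbol partition of $Y$, then on $\MG(Y')$
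\[
h(\nu)-h(\nu,\CP_k)=h(\nu,\mathcal Q\,|\,\CP_k).
\]
This is nonnegative and upper semicontinuous, since both partitions are clopen. By (E2) and (E3), the lift of $h-h_k\circ\pi$ to $\MG(Y')$ has the same two properties. They descend along the continuous surjection $\MG(Y')\to\MG(Y)$.
\end{proof}

\section{Quasitilings and flexible sets}\label{s4}

\subsection{Strongly irreducible quasitilings}
Frisch and Tamuz \cite{FT} constructed strongly irreducible quasitilings of finitely generated amenable groups, using the covering argument of Ornstein and Weiss \cite{OW}. We prove the version we need.

\begin{lemma}\label{qt}
For every finite $L$ and $\eps>0$ there are a $(1-\eps)$-covering dynamical quasitiling $\Q$ with $(L,\eps)$-invariant shapes, and a finite symmetric set $D_0\ni e$, with the following property. If $A,A'$ are $D_0$-apart and $\CT,\CT'\in\Q$, then some $\CT''\in\Q$ has the same tiles meeting $A$ as $\CT$, and the same tiles meeting $A'$ as $\CT'$.
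\end{lemma}

\begin{proof}
Take $0<\delta<\min(\eps,1)/4$ and $r$ with $(1-\delta)^r<\delta$. Choose finite sets $F_r,\dots,F_1$, in this order, containing $e$ and satisfying $|F_i^{-1}F_j\setminus F_j|\le\delta|F_j|$ for $j<i$. The shapes of \emph{type} $i$ are the sets $S\subset F_i$ with $|S|\ge(1-\delta)|F_i|$. They are $(L,\eps)$-invariant if $\delta$ is small and the $F_i$ are sufficiently invariant. The \emph{frame} of a tile $Sc$ of type $i$ is $F_ic$. For a family of tiles, let $U_i$ be the union of the frames of its tiles of types at most $i$. Let $\Q$ be the subshift of disjoint families with
\begin{equation}\label{sat}
|F_ig\cap U_i|\ge\delta|F_i|\qquad(1\le i\le r,\ g\in G).
\end{equation}

\emph{Gluing.} Put $B=\bigcup_{i,j}F_i^{-1}F_j$, $n_i=2(r-i)+2$ and $D_0=B^{4r+2}$. For each $i$, keep the type $i$ tiles of $\CT$ centered in $B^{n_i}A$, and those of $\CT'$ centered in $B^{n_i}A'$. The kept tiles are disjoint, and \eqref{sat} already holds for $g\in B^{n_i-1}(A\cup A')$. Now run through $i=1,\dots,r$ and, for each $i$, through all $g\in G$. Whenever \eqref{sat} fails, add the tile $F_ig\setminus U_i$, of type $i$ and center $g$. It misses all present tiles of types at most $i$. Since $g\notin B^{n_i-1}(A\cup A')$, it also misses $A\cup A'$ and the kept tiles of larger types. The result is the required $\CT''$. Starting from the empty family, the same procedure shows that $\Q\ne\emptyset$.

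\emph{Covering.} Fix an invariant measure on $\Q$. Let $q_i$ be the probability that $e\notin U_i$, so $q_0=1$. Let $\rho_j$ be the expected number of type $j$ tiles centered at $e$, and $\alpha$ the probability that $e$ lies in a tile. Then
\[
1\ge\alpha\ge(1-\delta)\sum_j\rho_j|F_j|\ge(1-\delta)(1-q_r).
\]
The event $e\in F_i^{-1}U_{i-1}\setminus U_{i-1}$ has probability at most $\sum_{j<i}\rho_j\delta|F_j|\le2\delta$. Thus $F_i$ misses $U_{i-1}$ with probability at least $q_{i-1}-2\delta$. Taking the expectation of $|F_i\cap(U_i\setminus U_{i-1})|$ and using \eqref{sat}, we get $q_{i-1}-q_i\ge\delta(q_{i-1}-2\delta)$. Hence $q_r\le2\delta+(1-\delta)^r<3\delta$, and $\alpha>1-4\delta$. As the measure was arbitrary, (A1) shows that $\Q$ is $(1-\eps)$-covering.
\end{proof}

\subsection{Flexible sets}

\begin{definition}
An invariant set $W\subset\Omega=X\times\Lambda^G$ is \emph{flexible} if:
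\begin{itemize}
\item[(F1)] every fiber $W_x\subset\Lambda^G$ is nonempty and closed;
\item[(F2)] for every block $b$, the set $\{x:W_x\cap[b]\ne\emptyset\}$ is open;
\item[(F3)] there is a finite symmetric set $D\ni e$, the \emph{gap}, such that whenever $y,y'\in W_x$ and $A,A'$ are $D$-apart, some element of $W_x$ agrees with $y$ on $A$ and with $y'$ on $A'$.
\end{itemize}
\end{definition}

By (F1) and (F2), a flexible set is Borel. By induction and compactness, (F3) extends to countably many sets which are pairwise $D$-apart. In particular we can \emph{glue} elements of $W_x$ along the $D$-cores of disjoint tiles.

\begin{lemma}\label{sandwich}
Let $W$ be flexible and let $U\subset\MG(\Omega)$ be relatively open and convex. Let $V\subset W$ be an invariant set with $\pi(V)=X$ and $\MG(\overline V)\subset U$. Then there is a flexible set $W'$ with $V\subset W'\subset W$ and $\MG(\overline{W'})\subset U$.
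\end{lemma}

\begin{proof}
Put $C=\MG(\overline V)$, and choose $\eps>0$ so that $U$ contains every invariant $\nu$ with $d(\nu,C)\le3\eps$. Take $\Q$ from Lemma \ref{qt}, $(1-\eps)$-covering, with tiles satisfying (A1) for $\overline V$ and (A2) for the gap $D$ of $W$.

Call $(x,y)$ \emph{good} on a tile $T$ if $d(\emp_T(x,y^*),C)<\eps$ for some $y^*\in\Lambda^G$ agreeing with $y$ on $T_D$. This condition depends only on $x$ and $y|_{T_D}$, and is open in $x$. It implies $d(\emp_T(x,y),C)<2\eps$. Points of $V$ are good on all tiles. Let $W'$ consist of the points of $W$ which are good on all tiles of some $\CT\in\Q$. Then $W'$ is invariant and contains $V$. Its fibers are closed because $\Q$ is compact, and $\MG(\overline{W'})\subset U$ by (A4).

For $A\subset G$ and $\CT\in\Q$, let $A^\CT$ be the union of $A$ and the tiles meeting $A$. We observe:
\begin{itemize}
\item[$(*)$] if $(x,y)\in W$ is good on the tiles of $\CT$ meeting $A$, then some element of $W'_x$ agrees with $y$ on $A$.
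\end{itemize}
Indeed, the cores of the other tiles are $D$-apart from $A^\CT$. So we may glue $y$ on $A^\CT$ with an element of $V_x$ on these cores.

For (F2), let $y\in W'_x$ be witnessed by $\CT$, and let $A$ be finite. For $x'$ near $x$, some $y'\in W_{x'}$ agrees with $y$ on $A^\CT$, and $(x',y')$ is good on the tiles meeting $A$. Apply $(*)$.

For (F3), let $y,y'\in W'_x$ be witnessed by $\CT,\CT'$. Put $H=\bigcup_SSS^{-1}$, the union over all shapes, and let $A,A'$ be $(D_0\cup HDH)$-apart. Glue, in $W_x$, $y$ on $A^\CT$ with $y'$ on $(A')^{\CT'}$. Then apply $(*)$ to $A\cup A'$ and the quasitiling $\CT''$ of Lemma \ref{qt}.
\end{proof}

The next lemma is needed only for the assertions about $x_0$ and almost one-to-one extensions.

\begin{lemma}\label{freeze}
Let $W$ be flexible, let $x_0\in X$ have trivial stabilizer, and fix a finite set $F$ and $\eps>0$. There are a flexible set $W^*\subset W$ and a block $b\in\Lambda^F$ such that $W^*_x\subset[b]$ for all $x$ near $x_0$, and every $\nu\in\MG(W)$ is within $\eps$ of some $\nu^*\in\MG(W^*)$ with $\pi\nu^*=\pi\nu$.
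\end{lemma}

\begin{proof}
Choose $b$ with $W_{x_0}\cap[b]\ne\emptyset$, and a finite $L\supset DF$ with $2|DF|<\eps|L|$. Let $N$ be a closed neighborhood of $x_0$ on which $W_x\cap[b]\ne\emptyset$, so small that the sets $gN$, $g\in L$, are disjoint. Put $N(x)=\{c:cx\in N\}$ and
\[
W^*=\{(x,y)\in W:cy\in[b]\text{ for all }c\in N(x)\}.
\]
The sets $DFc$, $c\in N(x)$, are disjoint. Hence, for $y\in W_x$ and $I\subset N(x)$, we can insert $b$ at all $c\in I$ while staying in $W_x$ and changing $y$ only on $DFI$. This gives (F1).

It also shows that $y\in W_x$ agrees on $A$ with an element of $W_x^*$, provided $cy\in[b]$ for those $c\in N(x)$ with $DFc\cap A\ne\emptyset$. This proviso involves $y$ only on $FF^{-1}DA$. So (F2) and (F3) follow as in Lemma \ref{sandwich}. For (F2) we use that the condition $c\notin N(x)$ is open in $x$.

Finally, Lemma \ref{lifts} lifts $\nu$ to an invariant measure on triples $(x,y,y^*)$, where $y^*\in W_x^*$ agrees with $y$ off $DFN(x)$. The probability that $y_g\ne y_g^*$ is at most $|DF|/|L|$. So the law $\nu^*$ of $(x,y^*)$ satisfies $d(\nu,\nu^*)\le2|DF|/|L|<\eps$.
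\end{proof}

\subsection{Measures on flexible sets}
Fix a flexible set $W$ with gap $D$. For $\mu\in\MG(X)$ let
\[
\Gamma_W(\mu)=\{\nu\in\MG(W):\pi\nu=\mu\}.
\]
By Lemma \ref{lifts}, this set is nonempty, convex and compact. Call a dynamical tiling $\T$ \emph{$\eta$-fine} if it has entropy zero and each shape $S$ satisfies (A2) with $D,\eta$, as well as $|S\setminus S_D|\log|\Lambda|<\eta|S|$. Such tilings exist by Theorem \ref{quoted}(1). With each one we fix $\tau\in\MG(\T)$ and put $t_S=|S|\tau([S])$, so that $\sum_St_S=1$.

\begin{lemma}\label{convex}
Let $\eps>0$. For sufficiently invariant $F$, every $x\in X$ and every $\lambda\in L_W(\delta_x)$, there is $y\in W_x$ with $d(\emp_F(x,y),\av_F\lambda)<\eps$.
\end{lemma}

\begin{proof}
Put $\eta=\eps/4$ and fix one element $\CT$ of an $\eta$-fine tiling. Let $F'$ be the union of the tiles contained in $F$. Take independent samples $(x,y_T)$, $T\in\CT$, from $\lambda$, and let $y^*$ agree with $y_T$ on each $T$. By (A2), the expectation of $\emp_{F'}(x,y^*)$ is within $\eta$ of $\av_{F'}\lambda$. By (A3), some outcome is within $2\eta$ of $\av_{F'}\lambda$. Glue the corresponding $y_T$ along the cores. This gives $y\in W_x$ with $d(\emp_{F'}(x,y),\av_{F'}\lambda)<3\eta$. Replacing $F'$ by $F$ costs less than $\eta$ when $F$ is sufficiently invariant.
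\end{proof}

\begin{lemma}\label{open}
Let $\nu\in\MG(W)$ and $\eps>0$. There is a neighborhood $\mathcal N$ of $\pi\nu$ in $\M(X)$ such that:
\begin{enumerate}
\item for every invariant $\mu\in\mathcal N$, some element of $\Gamma_W(\mu)$ is within $\eps$ of $\nu$;
\item for sufficiently invariant $F$ and every $x$ with $\emp_F(x)\in\mathcal N$, some $y\in W_x$ satisfies $d(\emp_F(x,y),\nu)<\eps$.
\end{enumerate}
In particular, $\Gamma_W$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Put $\eta=\eps/5$ and take an $\eta$-fine tiling $\T$. For $\varphi\in\CB$ define
\[
u_F^\varphi(x)=\max_{y\in W_x}\av_F\varphi(x,y),\qquad v^\varphi=\sum_St_Su_S^\varphi.
\]
These functions are lower semicontinuous by (F2). They depend on $\varphi$ in a $1$-Lipschitz way for the uniform norm, and $\int v^\varphi\,d\pi\nu\ge\int\varphi\,d\nu$. Since $\CB$ is compact, there is a neighborhood $\mathcal N$ of $\pi\nu$ such that
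\begin{equation}\label{nbhd}
\int v^\varphi\,dm>\int\varphi\,d\nu-\eta\qquad(m\in\mathcal N,\ \varphi\in\CB).
\end{equation}

Let $F$ be so invariant that, for every $\CT\in\T$, the union of the tiles centered in $F$ differs from $F$ in fewer than $\min(\eta,1)|F|$ points. Gluing maximizers along the cores of these tiles gives
\[
|F|u_F^\varphi(x)\ge\sum_{Sc\in\CT,\ c\in F}|S|\,u_S^\varphi(cx)-3\eta|F|.
\]
Integrating over $\CT$ with respect to $\tau$, we obtain $u_F^\varphi\ge\av_Fv^\varphi-3\eta$.

Let $m\in\M(X)$ satisfy $\av_Fm\in\mathcal N$. By Lemma \ref{lifts}, the maximum of $\int\av_F\varphi\,d\lambda$ over $\lambda\in L_W(m)$ equals $\int u_F^\varphi\,dm$. The minimax theorem on $L_W(m)\times\CB$ and \eqref{nbhd} now give
\[
\min_{\lambda\in L_W(m)}d(\nu,\av_F\lambda)
=\max_{\varphi\in\CB}\Bigl(\int\varphi\,d\nu-\int u_F^\varphi\,dm\Bigr)\le4\eta.
\]
For (1), take $m=\mu$ and pass to a limit of the measures $\av_F\lambda\in L_W(\mu)$ along a F\o lner sequence. For (2), take $m=\delta_x$ and apply Lemma \ref{convex}.
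\end{proof}

\begin{lemma}\label{patch}
Let $\T$ be $\eta$-fine, and for each shape $S$ let $\sigma_S:X\to W$ be a Borel section of $\pi$. Let $V$ consist of the points $(x,y)\in W$ which admit $\CT\in\T$ such that $c(x,y)$ and $\sigma_S(cx)$ have the same symbols on $S_D$ for all $Sc\in\CT$. Then $V$ is invariant and $\pi(V)=X$. Moreover, every $\mu\in\MG(X)$ has a lift $\nu\in\Gamma_W(\mu)$, concentrated on $V$, with
\[
h(\nu|X)<\eta,\qquad d\Bigl(\nu,\ \sum_St_S\int\emp_S(\sigma_S(x))\,d\mu(x)\Bigr)\le\eta.
\]
\end{lemma}

\begin{proof}
The triples $(x,\CT,y)$ in the definition of $V$ form an invariant Borel set. Its fibers over $X\times\T$ are compact, and are nonempty by gluing. By Lemma \ref{lifts} it carries an invariant lift of $\mu\times\tau$. Let $\nu$ be the image of this lift in $\Omega$. The distance estimate follows from \eqref{tower} and (A2). The pair $(x,\CT)$ determines $y$ on all cores, and $\T$ has entropy zero. Therefore $h(\nu|X)\le\sum_S\tau([S])|S\setminus S_D|\log|\Lambda|<\eta$.
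\end{proof}

\begin{cor}\label{dense}
Let $\mu\in\MG(X)$. Each of the following conditions defines a relatively open dense subset of $\Gamma_W(\mu)$:
\begin{enumerate}
\item $h(\nu|X)<\eps$, where $\eps>0$;
\item $\nu(O)>0$, where $X$ is minimal and $O\subset\Omega$ is an open set meeting $W$.
\end{enumerate}
\end{cor}

\begin{proof}
Openness follows from semicontinuity. For (1), disintegrate $\nu\in\Gamma_W(\mu)$ as $\int\nu_x\,d\mu(x)$, and let $\eta<\eps$. Take an $\eta$-fine tiling with shapes so invariant that Lemma \ref{convex} provides sections with $d(\emp_S(\sigma_S(x)),\av_S\nu_x)<\eta$ almost everywhere. Since $\int\av_S\nu_x\,d\mu=\nu$, Lemma \ref{patch} gives a measure satisfying (1) within $2\eta$ of $\nu$.

For (2), by (F2) we may assume $O=O'\times[b]$, where $b\in\Lambda^F$ and $W_x\cap[b]\ne\emptyset$ for all $x\in O'$. If $S$ is sufficiently invariant, minimality gives for every $x$ an element $s$ with $Fs\subset S_D$ and $sx\in O'$. Choose $\sigma_S(x)$ with $s\sigma_S(x)\in O$ for such an $s$. Every orbit in the set $V$ of Lemma \ref{patch} then meets $O$. So some element of $\Gamma_W(\mu)$ charges $O$, and convex combinations give density.
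\end{proof}

\section{Principal extensions with a prescribed simplex of measures}\label{s5}

Let $X,K,p$ be as in Theorem \ref{simplex}. A \emph{lift of $p$ to $W$} is a continuous affine map $\Phi:K\to\MG(W)$ with $\pi\circ\Phi=p$.

\subsection{Affine lifts}

\begin{lemma}\label{select}
Let $W$ be flexible, and let $O\subset K\times\MG(\Omega)$ be relatively open and convex. Suppose $O$ meets $\{\kappa\}\times\Gamma_W(p(\kappa))$ for every $\kappa$. Then some lift of $p$ to $W$ has its graph in $O$.
\end{lemma}

\begin{proof}
For each $\kappa$, choose an open convex set with closure in $O$ which meets $\{\kappa\}\times\Gamma_W(p(\kappa))$. By Lemma \ref{open}(1), the same set works for all points near $\kappa$. So finitely many such sets suffice for all of $K$. The convex hull of their closures is a compact subset of $O$. Let $O'$ be an open convex neighborhood of it with closure in $O$. The map
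\[
\kappa\mapsto\overline{\{\nu\in\Gamma_W(p(\kappa)):(\kappa,\nu)\in O'\}}
\]
is lower semicontinuous and has a convex graph contained in $O$. Its values are nonempty closed subsets of $\Gamma_W(p(\kappa))$. Apply Lazar's theorem.
\end{proof}

The following is the central step. It is the only place in the construction where we use that $p$ preserves extreme points.

\begin{prop}\label{isolate}
Let $\Phi$ be a lift of $p$ to a flexible set $W$. Let $U\supset\Phi(K)$ be a relatively open convex subset of $\MG(\Omega)$, and let $\eps>0$. Then there are a flexible set $W'\subset W$ with $\MG(\overline{W'})\subset U$, and a lift $\Phi'$ of $p$ to $W'$ with $d(\Phi'(\kappa),\Phi(\kappa))<\eps$ for all $\kappa$.
\end{prop}

\begin{proof}
Put $C=\Phi(K)$. Choose $0<\eta<\eps/3$ so that $U$ contains every invariant $\nu$ with $d(\nu,C)\le2\eta$. By Lemma \ref{open}(2) and compactness of $K$, there is $\delta>0$ such that, for sufficiently invariant $F$ and all $x,\kappa$,
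\begin{equation}\label{unif}
d(\emp_F(x),p(\kappa))<\delta\ \Longrightarrow\ d(\emp_F(x,y),\Phi(\kappa))<\eta\text{ for some }y\in W_x.
\end{equation}

\smallskip\noindent\emph{Step 1: one point of $K$.}
Fix $\kappa$ and put $\mu=p(\kappa)$. Let $\omega$ be the probability measure on the extreme points of $K$ with barycenter $\kappa$. Its image $p\omega$ is concentrated on ergodic measures, so it is the ergodic decomposition of $\mu$. Disintegrate $\omega$ over $p\omega$. Let $\theta(x)\in K$ be the barycenter of the conditional measure above the ergodic component of $x$. We can take $\theta$ Borel. Then $p(\theta(x))$ is the ergodic component of $x$ for $\mu$-almost every $x$, and
\[
\int\Phi(\theta(x))\,d\mu(x)=\Phi(\kappa).
\]

By the mean ergodic theorem and (A1), there is an $\eta$-fine tiling whose shapes $S$ satisfy \eqref{unif} and the following two conditions:
\begin{itemize}
\item the set $X_S=\{x:d(\emp_S(x),p(\theta(x)))<\delta\}$ has $\mu(X_S)>1-\eta$;
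\item $d(\emp_S(x),\MG(X))<\delta$ for all $x\in X$.
\end{itemize}
Since $p$ is onto, \eqref{unif} provides Borel sections $\sigma_S$ with $d(\emp_S(\sigma_S(x)),C)<\eta$ everywhere and $d(\emp_S(\sigma_S(x)),\Phi(\theta(x)))<\eta$ on $X_S$. Let $V$ and $\nu$ be given by Lemma \ref{patch}. Then $d(\nu,\Phi(\kappa))\le3\eta<\eps$. By (A2) and (A4), $\MG(\overline V)\subset U$. Lemma \ref{sandwich} gives a flexible set $W^\kappa$ with $V\subset W^\kappa\subset W$ and $\MG(\overline{W^\kappa})\subset U$. In particular, $\nu\in\Gamma_{W^\kappa}(\mu)$.

\smallskip\noindent\emph{Step 2: all of $K$.}
Apply Lemma \ref{open}(1) to $W^\kappa$. For all $\kappa'$ near $\kappa$, the set $\Gamma_{W^\kappa}(p(\kappa'))$ contains a measure at distance less than $\eps$ from $\Phi(\kappa')$. Cover $K$ by finitely many such neighborhoods, and let $V'$ be the union of the corresponding sets $W^\kappa$. Every invariant measure on $\overline{V'}$ is a convex combination of invariant measures on their closures, so it lies in $U$. Lemma \ref{sandwich}, applied to $V'$, gives $W'$. Lemma \ref{select}, applied to $W'$ and $O=\{(\kappa,\nu):d(\nu,\Phi(\kappa))<\eps\}$, gives $\Phi'$.
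\end{proof}

\subsection{Construction of the extension}

\begin{proof}[Proof of Theorem \ref{simplex}]
Choose continuous affine functions $a_n:K\to[0,1]$, $n\ge1$, which separate points, each occurring infinitely often in the sequence. Let $\CU_n$ be a finite open cover of $X$ by sets of diameter less than $2^{-n}$. Let $\Lambda_0$ be a singleton, and put
\[
\Lambda_n=\Lambda_{n-1}\times\{0,1\}\times\CU_n\times\{1,2,3\},\qquad\Omega_n=X\times\Lambda_n^G.
\]
Write points of $\Omega_n$ as $(x,y,u,v,w)$, and let $\rho_n:\Omega_n\to\Omega_{n-1}$ be the projection. It does not increase distances between points, hence neither between measures.

Start with $W_0=\Omega_0=X$ and $\Phi_0=p$. We construct flexible sets $W_n\subset\Omega_n$ and lifts $\Phi_n$ of $p$ to $W_n$ such that, for $n\ge1$:
\begin{itemize}
\item[(i)] $\rho_n(W_n)\subset W_{n-1}$ and $d(\rho_n\Phi_n(\kappa),\Phi_{n-1}(\kappa))<2^{-n}$ for all $\kappa$;
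\item[(ii)] $|\Phi_n(\kappa)(\{u_e=1\})-a_n(\kappa)|<2^{-n}$ for all $\kappa$;
\item[(iii)] every $\nu\in\MG(\overline{W_n})$ has $d(\nu,\Phi_n(K))<2^{-n}$ and $h(\nu|X)<2^{-n}$;
\item[(iv)] $x\in\overline{v_e}$ and $w_{g_n}\ne w_e$ on $\overline{W_n}$;
\item[(v)] if $X$ is minimal, every $\nu\in\MG(\overline{W_n})$ charges every \emph{$n$-box} meeting $\overline{W_n}$, where an $n$-box is a set $O\times[b]$ with $O\in\CU_n$ and $b\in\Lambda_n^{\{g_0,\dots,g_n\}}$;
\item[(vi)] if $x_0$ is given, all points of $\overline{W_n}$ above $x_0$ agree on $\{g_0,\dots,g_n\}$.
\end{itemize}

\smallskip\noindent\emph{The inductive step.}
Put $\eps=2^{-n-1}$ and
\[
\tilde W=\{(x,y,u,v,w):(x,y)\in W_{n-1},\ gx\in v_g\text{ and }w_{g_ng}\ne w_g\text{ for all }g\}.
\]
This set is flexible. Indeed, the conditions on $v$ concern single coordinates and are open in $x$. Also, a partial proper $3$-coloring of a graph of degree at most $2$ always extends.

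Lift $\Phi_{n-1}(\kappa)$ to the layers $v,w$ by Lemma \ref{lifts}. Independently, let $u$ be constantly $1$ with probability $a_n(\kappa)$, and constantly $0$ otherwise. Thus, for every $\kappa$, some $\nu\in\Gamma_{\tilde W}(p(\kappa))$ satisfies
\begin{equation}\label{step}
d(\rho_n\nu,\Phi_{n-1}(\kappa))<\eps,\qquad|\nu(\{u_e=1\})-a_n(\kappa)|<\eps,
\end{equation}
with both left sides equal to zero. If $x_0$ is given, replace $\tilde W$ by the set from Lemma \ref{freeze} for $F=\{g_0,\dots,g_n\}$. Since $u_e-\frac12\in\CB$, the inequalities \eqref{step} can still be satisfied.

Let $U_n$ consist of the $\nu\in\MG(\Omega_n)$ which have $h(\nu|X)<2^{-n}$ and, if $X$ is minimal, charge all $n$-boxes meeting $\tilde W$. This set is open and convex. By Corollary \ref{dense}, the measure in \eqref{step} can be chosen in $U_n$. Lemma \ref{select} gives a lift $\tilde\Phi$ of $p$ to $\tilde W$ such that each $\tilde\Phi(\kappa)$ lies in $U_n$ and satisfies \eqref{step}. Apply Proposition \ref{isolate} to $\tilde\Phi$, $\eps$ and
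\[
U=\{\nu\in U_n:d(\nu,\tilde\Phi(K))<\eps\}.
\]
The resulting $W_n$ and $\Phi_n$ satisfy (i)--(vi).

\smallskip\noindent\emph{The limit.}
Let $Y$ be the inverse limit of the systems $\overline{W_n}$. By compactness it maps onto $X$. By (iv) it is free, and its symbolic coordinates determine $x$, so it is zero-dimensional. For $\nu\in\MG(Y)$, let $\nu_n$ be its image in $\Omega_n$. The numbers $h(\nu_n|X)$ are nondecreasing, and tend to zero by (iii). So they vanish, and the extension is principal.

By (i), the images of $\Phi_m(\kappa)$ in $\Omega_n$ converge as $m\to\infty$, uniformly in $\kappa$, to measures on $\overline{W_n}$. These limits are consistent. They define a continuous affine map $\Phi:K\to\MG(Y)$ with $\pi\circ\Phi=p$ and
\[
d(\Phi(\kappa)_n,\Phi_n(\kappa))\le2^{-n}.
\]
If $\Phi(\kappa)=\Phi(\kappa')$, then (ii) gives $|a_n(\kappa)-a_n(\kappa')|\le2^{2-n}$ for all $n$, so $\kappa=\kappa'$. Given $\nu\in\MG(Y)$, (iii) provides $\kappa_n$ with $d(\nu_j,\Phi(\kappa_n)_j)\le2^{1-n}$ for all $j\le n$. Any limit point $\kappa$ of $(\kappa_n)$ has $\Phi(\kappa)=\nu$. Hence $\Phi$ is an affine homeomorphism.

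If $X$ is minimal, (v) shows that every invariant measure on $Y$ has full support. Each subsystem carries an invariant measure, so $Y$ is minimal. Finally, by (vi), $x_0$ has a single preimage.
\end{proof}

\section{Faithful symbolic extensions and the hard direction of the main theorem}\label{s6}

\subsection{A free symbolic factor}
We will need tilings which can be read from a subshift, and we must obtain them without creating new measures. The next proof combines two known ideas. One is passing a spare ternary digit between levels of markers, from \cite[Theorem 7.2]{DZ}. The other is coloring markers to destroy periods, from \cite{GJS}; see also \cite{ST}.

\begin{lemma}\label{freefactor}
Let $X$ be free and zero-dimensional. There is a subsystem $X'\subset X\times\{0,1,2\}^G$ which projects onto $X$ and onto a free subshift, such that for each $\mu\in\MG(X)$, $\mu$-almost every point of $X$ has a single preimage in $X'$.
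\end{lemma}

\begin{proof}
Let $\Delta\subset G\setminus\{e\}$ be finite and symmetric. By freeness, $X$ has a finite clopen partition into sets $Q$ with $Q\cap\Delta Q=\emptyset$. Treating these sets greedily, one at a time, we obtain:
\begin{itemize}
\item in any clopen set $M$, a clopen subset $M'$ with $M'\cap\Delta M'=\emptyset$ and $M\subset M'\cup\Delta M'$;
\item a continuous coloring of $X$ with $|\Delta|+1$ colors in which $x$ and $hx$ have different colors for all $x\in X$, $h\in\Delta$.
\end{itemize}

We construct clopen sets $X=M_0\supset M_1\supset\cdots$, and finite sets $U_k$ meeting $M_k(x)=\{c:cx\in M_k\}$ for every $x$. Start with $U_0=\{e\}$. Given $M_k$ and $U_k$, choose $m_k\ge4^{k+1}$ with $2^{m_k}>2(m_k+3)^2|U_k|^3$. Let $F_k\ni e$ be a disjoint union of $m_k+3$ right translates of $U_k$, and fix an order on it. Each $F_kc$ contains at least $m_k+3$ elements of $M_k(x)$. Put $M_{k+1}=M_k'$ for $\Delta=F_k^{-1}F_k\setminus\{e\}$, and $U_{k+1}=F_k^{-1}F_kU_k$. The sets $F_kc$, $c\in M_{k+1}(x)$, are disjoint, and $\mu(M_{k+1})\le4^{-k-1}$ for invariant $\mu$. Since $2^{m_k}>2|U_{k+1}|$, there is a continuous $\chi_k:X\to\{0,1\}^{m_k}$ with
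\begin{equation}\label{color}
\chi_k(ug_{k+1}u^{-1}x)\ne\chi_k(x)\qquad(x\in X,\ u\in U_{k+1}).
\end{equation}

A \emph{$k$-labeling} of $x$ is a function $M_k(x)\to\{0,1,2\}$. A $(k+1)$-labeling induces a $k$-labeling as follows. At each $c\in M_{k+1}(x)$ write $2$. At the first $m_k+2$ other elements of $F_kc\cap M_k(x)$, write $\chi_k(cx)$ followed by the two binary digits of the old label of $c$. Write $0$ at the remaining elements of $M_k(x)$. The new labeling, with its domain, determines $M_{k+1}(x)$, the old labeling, and the words $\chi_k(cx)$ for $c\in M_{k+1}(x)$.

Let $X'$ consist of the pairs $(x,z)$ such that, for every $k$, the $0$-labeling $z$ is induced in $k$ steps by some $k$-labeling of $x$. It is closed and invariant, and by compactness it projects onto $X$. For fixed $x$, one label of level $k$ affects at most $2^k$ coordinates of $z$. By invariance of $\mu$, the set of $x$ which do not determine $z_e$ has measure at most $2^k\mu(M_k)\le2^{-k}$. So almost every $x$ has a single preimage.

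Suppose $(x,z)\in X'$ and $gz=z$, where $g=g_{k+1}$. Then $(gx,z)\in X'$ too. Decoding $z$ shows that $\chi_k(cx)=\chi_k(cgx)$ for all $c\in M_{k+1}(x)$. Taking $c\in U_{k+1}$ contradicts \eqref{color}.
\end{proof}

\subsection{Weights and a counting inequality}
Let $E$ be a finite affine superenvelope for a zero-dimensional system $X$. The next two lemmas give an additive form of the oracle of \cite{BD} and \cite[Section 5]{DZ}, with an arbitrarily large factor to spare. Write $\bar\gamma(\mu)=\int\gamma\,d\mu$ and $\CP^F=\bigvee_{g\in F}g^{-1}\CP$. Atoms are always nonempty. Fix an alphabet $\Lambda$ with $\log|\Lambda|>\max E$.

\begin{lemma}\label{weights}
There are partitions $\CP_k$ as in \textup{(E1)} and positive functions $\gamma_k$, constant on the atoms of $\CP_k$, such that $\gamma_0=\log|\Lambda|$ and, on $\MG(X)$,
\[
\bar\gamma_k-\bar\gamma_{k+1}>h_{k+1}-h_k,\qquad\lim_k\bar\gamma_k=E-h.
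\]
\end{lemma}

\begin{proof}
Start with any partitions as in (E1), and let $X_k$ be the subshift factor generated by $\CP_k$. We regard functions on $\MG(X_k)$ also as functions on $\MG(X)$. Let $r_k$ be the maximum of $E-h_k$ over the fibers of $\MG(X)\to\MG(X_k)$. It is nonnegative, affine and upper semicontinuous \cite[Proposition 3.3]{DZ}. Since $E$ is upper semicontinuous, the fiberwise maxima $r_k+h_k$ decrease to $E$. Thus
\[
r_k\ge r_{k+1}+h_{k+1}-h_k,\qquad r_k\downarrow E-h.
\]
Write $r_i=\inf_{j\ge0}c_{i,j}$, where the $c_{i,j}>r_i$ are continuous and affine on $\MG(X_i)$.

Suppose $\gamma_k$ is defined on $X_k$ and $\bar\gamma_k>r_k$, as holds for $k=0$. Consider the minimum of $\bar\gamma_k-(h_{k+1}-h_k)$ and the $c_{i,j}$ with $i,j\le k$. On $\MG(X_{k+1})$ it is concave, lower semicontinuous and greater than $r_{k+1}$. By Edwards' theorem, a continuous affine function lies strictly between the two. By uniform approximation, we can take it to be $\bar\gamma_{k+1}$ with $\gamma_{k+1}$ locally constant on $X_{k+1}$. By (A1), replacing $\gamma_{k+1}$ with some $\av_F\gamma_{k+1}$ makes it positive. Both displayed properties in the lemma follow.

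Finally, replace $\CP_k$ by $\CP_k^{F_k}$, for an increasing sequence of finite sets $F_k\ni e$, so that $\gamma_k$ is constant on atoms. This does not change $h_k$.
\end{proof}

For an atom $R$ of $\CP_k^F$, put $\gamma_k[R]=\sum_{g\in F}\gamma_k(gx)$, where $x\in R$.

\begin{lemma}\label{count}
Fix $k$ and $\eta>0$. For sufficiently invariant $F$ and every atom $P$ of $\CP_k^F$,
\[
\sum_{R\in\CP_{k+1}^F,\ R\subset P}2^{\gamma_{k+1}[R]}\le\eta\,2^{\gamma_k[P]}.
\]
\end{lemma}

\begin{proof}
We adapt Misiurewicz's proof of the variational principle. Suppose the inequality fails for atoms $P_n$ along a F\o lner sequence $(F_n)$. Then $Z_n=\sum_{R\subset P_n}2^{\gamma_{k+1}[R]-\gamma_k[P_n]}>\eta$. Let $\sigma_n$ be the probability measure which gives one point of each $R$ a mass proportional to the corresponding summand. We may assume $\mu_n=\av_{F_n}\sigma_n\to\mu\in\MG(X)$. We have
\[
\log Z_n=H(\sigma_n,\CP_{k+1}^{F_n})+|F_n|\int(\gamma_{k+1}-\gamma_k)\,d\mu_n.
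\]
Fix a finite set $B\ni e$. The sets $Bg$, $g\in(F_n)_B$, cover all but $o(|F_n|)$ elements of $F_n$ exactly $|B|$ times. For these $g$, the measure $g\sigma_n$ is concentrated on one atom of $\CP_k^B$. Shearer's inequality, and concavity of conditional entropy in the measure, give
\begin{align*}
H(\sigma_n,\CP_{k+1}^{F_n})
&\le\frac1{|B|}\sum_{g\in(F_n)_B}H(g\sigma_n,\CP_{k+1}^B|\CP_k^B)+o(|F_n|)\\
&\le\frac{|F_n|}{|B|}H(\mu_n,\CP_{k+1}^B|\CP_k^B)+o(|F_n|).
\end{align*}
Divide by $|F_n|$, let $n\to\infty$, and then let $B$ run along a F\o lner sequence. We get $0\le(h_{k+1}-h_k+\bar\gamma_{k+1}-\bar\gamma_k)(\mu)$, contrary to Lemma \ref{weights}.
\end{proof}

\subsection{Construction of the symbolic extension}
As in \cite{BD,DZ}, we attach a family of blocks to each name over a tile. For faithfulness we keep only blocks with nearly equal statistics, in the spirit of \cite{Se}. To obtain single preimages we select the families by a prefix code; compare \cite{BuD}.

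\begin{proof}[Proof of Theorem \ref{faithful}]
\textbf{Stage 1.} Replace $X$ by the system $X'$ of Lemma \ref{freefactor}, or by a minimal subset of $X'$ if $X$ is minimal. This extension is isomorphic, and in the minimal case it is almost one-to-one. By (E2) and (E3), $E$ remains a superenvelope. So we may assume that there is a factor map $\zeta$ from $X$ onto a free subshift.

Theorem \ref{quoted}(2) gives tilings $\CT_k(x)$ determined by $\zeta(x)$. We will pass to a subsequence of them during the induction. Let $\CT_0$ be the tiling by singletons. Take $\Lambda$, $\CP_k$ and $\gamma_k$ from Lemma \ref{weights}.

\smallskip\noindent
\textbf{Stage 2.} For each shape $S$ of level $k$ and each atom $R$ of $\CP_k^S$, we construct a family $\CF(S,R)\subset\Lambda^S$. Let $J(S,R)\subset S$ be the set of coordinates at which its blocks are not all equal. We require:
\begin{itemize}
\item[(a)] for fixed $S$, the families $\CF(S,R)$ are disjoint;
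\item[(b)] $\gamma_k[R]\le\log|\CF(S,R)|\le\gamma_k[R]+2^{-k}|S|$;
\item[(c)] $|J(S,R)|\le C_k\log|\CF(S,R)|$, where $C_k=\prod_{j=1}^k(1+2^{-j})<3$.
\end{itemize}
At level $0$ take $\CF(\{e\},X)=\Lambda$.

Suppose level $k$ is done, and let $N$ be the largest of the numbers $|\Lambda|^{|S|}$ over its shapes. A shape of the next level splits as $S'=\bigsqcup_{i=1}^qS_ic_i$. An atom $P$ of $\CP_k^{S'}$ determines atoms $R_i\supset c_iP$ of $\CP_k^{S_i}$. Concatenation gives a family
\[
\CE(P)=\prod_{i=1}^q\CF(S_i,R_i)\subset\Lambda^{S'},\qquad|\CE(P)|\ge2^{\gamma_k[P]}.
\]
For fixed $S'$, these families are disjoint by (a). Choose level $k+1$ so that all its shapes $S'$ have the following three properties.
\begin{itemize}
\item Lemma \ref{count} holds for $F=S'$ and $\eta=1/(8N)$.
\item $\log(2N)\le2^{-k-1}|S'|$ and $|S'|\min\gamma_{k+1}\ge2^{k+1}$.
\item Each $\CE(P)$ has a subset $\CG(P)$, containing at least $\frac34$ of its blocks, such that
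\begin{equation}\label{typical}
d(\emp_{S'}(x,y),\emp_{S'}(x,y'))\le\delta_k:=2\diam\CP_k+2^{-k}
\end{equation}
whenever $x\in P$ and $y|_{S'},y'|_{S'}\in\CG(P)$.
\end{itemize}
For the last property, fix $x_P\in P$ and apply (A3) to a uniformly random block of $\CE(P)$, extended by a constant symbol. Changing the symbols outside $S'$ is controlled by (A2). Replacing $x_P$ with $x\in P$ moves an empirical measure by at most $\diam\CP_k$.

Fix $P$. A \emph{$j$-cylinder} is a subset of $\CE(P)$ obtained by fixing the first $j$ factors. Let $n_j$ be its size, so $n_q=1$ and $n_{j-1}\le Nn_j$. For each atom $R\subset P$ of $\CP_{k+1}^{S'}$, Lemma \ref{count} gives $n_0\ge8N2^{\gamma_{k+1}[R]}$. Hence there is $j(R)\ge1$ with
\[
2\cdot2^{\gamma_{k+1}[R]}\le n_{j(R)}\le2N\cdot2^{\gamma_{k+1}[R]}.
\]
By the same lemma, $\sum_Rn_{j(R)}\le n_0/4$.

Call a cylinder \emph{poor} if fewer than half of its blocks lie in $\CG(P)$. For each $j$, the poor $j$-cylinders cover at most half of $\CE(P)$. Go through the atoms $R$ in nondecreasing order of $j(R)$. Assign to each a $j(R)$-cylinder which is not poor and is disjoint from those already assigned. This is possible because the earlier cylinders are unions of $j(R)$-cylinders and cover at most a quarter of $\CE(P)$. Let $\CF(S',R)$ be the intersection of the assigned cylinder with $\CG(P)$.

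Properties (a) and (b) hold at level $k+1$ by construction. Only the factors with $i>j(R)$ vary within $\CF(S',R)$, so
\[
|J(S',R)|\le C_k\log n_{j(R)}\le C_k(\log|\CF(S',R)|+1)\le C_{k+1}\log|\CF(S',R)|.
\]
The last step uses $\log|\CF(S',R)|\ge2^{k+1}$. This is (c).

\smallskip\noindent
\textbf{Stage 3.} Let $Y_k$ consist of the $(x,y)\in X\times\Lambda^G$ such that $(cy)|_S\in\CF(S,R)$ for every tile $Sc\in\CT_k(x)$, where $R$ is the atom of $\CP_k^S$ containing $cx$. These are decreasing subsystems projecting onto $X$. So $Y=\bigcap_kY_k$ is an extension of $X$.

\emph{It is symbolic.} The pair $(\zeta(x),y)$ determines all the tilings. By (a), it then determines the $\CP_k$-name of $x$ for every $k$. Thus $(x,y)\mapsto(\zeta(x),y)$ is a conjugacy of $Y$ with a subshift.

\emph{It is faithful.} Let $\nu,\nu'\in\MG(Y)$ project to $\mu$, with conditional measures $\nu_x,\nu'_x$. By \eqref{tower} at level $k+1$,
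\[
\nu=\sum_{S'}|S'|\int_{[S']}\av_{S'}\nu_x\,d\mu(x),
\]
and likewise for $\nu'$. By \eqref{typical}, $d(\nu,\nu')\le\delta_k\to0$.

\emph{Its entropy is $E$.} Let $\nu\in\MG(Y)$ project to $\mu$. Given $x$, the restriction of $y$ to each tile lies in the corresponding family. So (b) gives $h(\nu|X)\le\bar\gamma_k(\mu)+2^{-k}$ for all $k$.

For the reverse inequality, choose $x$ according to $\mu$ and fill the tiles of $\CT_k(x)$ independently and uniformly from their families. This defines $\nu_k\in\MG(Y_k)$, and $h(\nu_k|X)\ge\bar\gamma_k(\mu)$ by (b). Every limit point of $(\nu_k)$ is a lift of $\mu$ to $Y$, hence equals $\nu$. Upper semicontinuity now gives $h(\nu|X)=\lim_k\bar\gamma_k(\mu)=E(\mu)-h(\mu)$. Thus $h(\nu)=E(\mu)$.

\emph{Single preimages.} By (b) and (c), the set of $x$ with two preimages differing at $e$ has $\mu$-measure at most $3(\bar\gamma_k(\mu)+2^{-k})$. This tends to zero if $E(\mu)=h(\mu)$. Invariance handles the other coordinates.

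\emph{The minimal case.} If $X$ is minimal, replace $Y$ by a minimal subset. It still maps onto $X$, so by faithfulness it carries all the invariant measures. Since $j(R)\ge1$, each tile of $\CT_{k+1}(x)$ contains a tile of $\CT_k(x)$ on which all preimages of $x$ agree. For large $k$, such a tile contains a right translate of any given finite set. So there are fibers of arbitrarily small diameter, and the extension is almost one-to-one.
\end{proof}

\subsection{Proof of the main theorem and its consequences}

\begin{proof}[Proof of (2)$\Rightarrow$(1) and of the additional assertions in Theorem \ref{main}]
Theorem \ref{simplex} gives a free zero-dimensional principal extension $X_1\to X$ and an affine homeomorphism $\Psi:K\to\MG(X_1)$ over $p$. By (2), the function $E=f\circ\Psi^{-1}$ is an affine superenvelope of the lifted structure $(h_k)$. By (E2) and (E3), it is a superenvelope of the entropy structure of $X_1$. Theorem \ref{faithful} gives a faithful symbolic extension $Y\to X_1$ with entropy function $E$. The composition $Y\to X$ satisfies (1).

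The subshift $Y$ is free because it extends $X_1$. Its topological entropy is $\max f$ by the variational principle. By Theorem \ref{quoted}(3), it is conjugate to a subshift on $\ell$ symbols. If $X$ is minimal, we take $X_1$ and $Y$ minimal, with $Y\to X_1$ almost one-to-one. If $X$ also has a point with trivial stabilizer, we use it as $x_0$. Then $X_1\to X$, and hence $Y\to X$, is almost one-to-one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cors}]
For (1), take $K=\MG(X)$, $p$ the identity and $f=E$. For (2), let $X$ be a point. For (3), recall that asymptotic $h$-expansiveness means that the entropy is finite and $h_k\to h$ uniformly. This is equivalent to $h$ being a finite superenvelope \cite[proof of Theorem 5.6]{DZ}. If it holds, apply Theorem \ref{faithful} with $E=h$. Conversely, an isomorphic symbolic extension realizes the triple $(\MG(X),\mathrm{id},h)$, so $h$ is a finite superenvelope by Theorem \ref{main}.
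\end{proof}

\end{document}
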